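# Absence of Bose–Einstein Condensation and a Selection Rule for Long-Range Order in the Anyon Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ anyons in the plane, in the magnetic gauge, in presence of an external magnetic field, an external potential and a short-range interaction. For every fixed non-bosonic statistics parameter $\alpha$, we prove that the ground state has no Bose–Einstein condensate in the thermodynamic limit, and that a condensate costs an extensive amount of energy. More generally, clusters of $n$ anyons dressed with $m$ vortices can have off-diagonal long-range order only if $m=n\alpha$ and $nm$ is even. For irrational $\alpha$ no such order is possible.

## 1. Introduction and Main Results

Identical particles confined to a plane may obey statistics intermediate between those of bosons and fermions [LM, GMS, Wi]. These particles, called *anyons*, appear as quasi-particles in the fractional quantum Hall effect [ASW], and a gas of them was proposed as a new kind of superconductor [La, CWWH]. The nature of its ground state is still debated: see [K+, L+, Zh] for recent proposals and [Lu] for a review. On the mathematical side, the two-anyon Hamiltonians were constructed in [CO] and, with an external magnetic field, by Correggi and Fermi [CF], who indicate the many-anyon problem as their goal. For many anyons, the rigorous results mostly concern energy bounds [LS] and mean-field theory [LR, Gi, CLR, ALG].

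In the magnetic gauge, anyons are bosons which each carry an Aharonov–Bohm flux $2\pi\alpha$. Mean-field theory rests on the condensation of these bosons when $\alpha$ is of order $1/N$. In this paper we ask whether a condensate survives when $\alpha$ is fixed and $N\to\infty$, and which clusters of anyons can condense in its place.

At positive temperature, condensation in the plane is ruled out by the argument of Hohenberg, Mermin and Wagner [Ho, MW], regardless of the statistics. That argument says nothing at zero temperature, where the free Bose gas is completely condensed. The closest earlier results concern the quantum Hall effect. Girvin and MacDonald [GM] found that the bosonic one-body density matrix of the Laughlin wave function decays algebraically. Pitaevskii and Stringari [PS] excluded condensation in this representation when the static structure factor is $O(|k|^2)$, as it is in an incompressible Hall liquid. In a fluid with a sound mode the structure factor is of order $|k|$, and their inequality gives no information. We know of no earlier result that applies to the ground state of the anyon gas.

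We prove the following, with no assumption on the excitation spectrum or on the structure of the ground state:

- for every $\alpha\notin2\mathbb Z$, no state with the ground state energy density has a Bose–Einstein condensate (§1.2);
- a cluster of $n$ anyons dressed with $m$ vortices can have long-range order only if it carries no net flux and is a boson (§1.3);
- in a low-energy state, the current circulating in a large annulus is at most of the order of that of a single vortex (§1.4). This is the main tool.

### 1.1. The many-anyon Hamiltonian

Let $\Omega\subset\mathbb R^2$ be open, $X=(x_1,\dots,x_N)$, $\mathbf A(x)=x^\perp/|x|^2$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. We set
$$
\Pi_j=-i\nabla_j+\mathcal A_j,\qquad \mathcal A_j(X)=\mathbf S(x_j)+\alpha\sum_{k\ne j}\mathbf A(x_j-x_k),\tag{1.1}
$$
$$
\mathcal T[\Psi]=\sum_j\|\Pi_j\Psi\|^2,\qquad 
\mathcal E[\Psi]=\mathcal T[\Psi]+\int\Big(\sum_jV(x_j)+\sum_{j<k}W(x_j-x_k)\Big)|\Psi|^2 .\tag{1.2}
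$$
These forms are first defined on the space $\mathcal C_N$ of smooth symmetric functions with compact support in $\Omega^N$ away from the coincidence set, and then closed. This is the Friedrichs realization. Its ground state energy is denoted by $E_N$. The case $\alpha\in2\mathbb Z$ describes bosons, and odd $\alpha$ describes fermions.

We assume that $\Omega$ contains an open square $\Lambda$ of side $L$ with corners in $\mathbb Z^2$. We also write $\Lambda$ for the set of the $L^2$ sites $v\in\mathbb Z^2$ whose cells $C_v=v+[0,1)^2$ make up this square. The potentials are smooth, $V\ge0$, $W$ is even and, with $B=\operatorname{curl}\mathbf S$ and some $K\ge2$,
$$
|B|+|\nabla B|\le K\ \text{ on }\mathbb R^2,\qquad |\nabla V|+|\nabla^2V|\le K\ \text{ on }\Lambda,\qquad |W|+|\nabla W|+|\nabla^2W|\le K\langle x\rangle^{-3}.\tag{1.3}
$$
The ideal anyon gas corresponds to $\mathbf S=V=W=0$.

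Wave functions are regarded as vectors in the bosonic Fock space $\mathfrak F(\mathbb R^2)$. We denote by $a(u)$ the annihilation operators, by $N_D$ the number of particles in a set $D$, and we put $N_v=N_{C_v}$.

### 1.2. Absence of condensation

The one-body density matrix $\gamma_\Psi$ of a normalized state is defined by $\langle u,\gamma_\Psi u\rangle=\|a(u)\Psi\|^2$. Bose–Einstein condensation means that its largest eigenvalue $\|\gamma_\Psi\|$ is of order $N$ [PO].

**Theorem 1.1 (No condensation).** *Let $\alpha\in\mathbb R\setminus2\mathbb Z$ and let $\Psi_N$ be normalized states. Assume one of the following.*

*i) $\Omega=\Lambda$ and $N/L^2\to\rho\in(0,\infty)$; for a fixed $K$, (1.3) holds, $V\le K$ and $\sum_{j<k}W(x_j-x_k)\ge-KN$; and $\mathcal E[\Psi_N]=E_N+o(N)$.*

*ii) $\Omega=\mathbb R^2$, $\mathbf S=W=0$, $V(x)=|x|^2$, and $\mathcal E[\Psi_N]=E_N+o(N^{3/2})$.*

*Then $\|\gamma_{\Psi_N}\|/N\to0$ as $N\to\infty$.*

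**Remark 1.2 (Energy cost of a condensate).** In case i) the theorem is equivalent to the following statement. For every $\delta>0$ there is $\varepsilon>0$ such that, for large $N$, every state with $\|\gamma_\Psi\|\ge\delta N$ has energy at least $E_N+\varepsilon N$. This holds however small $\alpha>0$ is, and for any shape of the condensate wave function, including vortex lattices.

**Remark 1.3 (Composite bosons).** The matrix $\gamma_\Psi$ depends on the representative of $\alpha$ modulo $2$, and the theorem applies to each representative. For odd $\alpha$ it is the density matrix of [GM]. We thus recover the conclusion of [PS] for all ground states of fermions with interactions as above, whether or not they are incompressible.

### 1.3. Long-range order of clusters

A superconductor is characterized by off-diagonal long-range order of clusters of particles [Ya]. Removing $n$ anyons near a point also removes a flux $2\pi n\alpha$, which one may try to compensate with vortices. Recall that $\mathfrak F(\mathbb R^2)=\mathfrak F(D)\otimes\mathfrak F(D^c)$ for every Borel set $D$.

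**Definition 1.4 (Order fields).** Let $n,m$ be integers with $1\le n\le K$ and $|m|\le K$. An *order field of type $(n,m)$* is a family of operators $\mathfrak a_v=T_v\mathfrak b_v$, $v\in\Lambda$, such that:

- $T_v$ is the multiplication by $\prod_je^{im\arg(x_j-v)}$;
- $\mathfrak b_v$ acts only on the factor $\mathfrak F(D_v)$, for some set $D_v\subset\{|x-v|\le K\}$;
- $\|\mathfrak b_v\|\le1$, $\mathfrak b_v$ lowers $N_{D_v}$ by $n$, and $\mathfrak b_v$ vanishes on states with $N_{D_v}>K$.

The basic example of $\mathfrak b_v$ is the annihilation of $n$ particles in an arbitrary wave function supported in $D_v^n$, with a cut-off on $N_{D_v}$. No relation between different sites is required, so spatially modulated orders are included. Long-range order means that
$$
\Big\|L^{-2}\sum_{v\in\Lambda}\mathfrak a_v\Psi\Big\|^2=L^{-4}\sum_{v,v'\in\Lambda}\langle\Psi,\mathfrak a_v^*\mathfrak a_{v'}\Psi\rangle
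$$
does not tend to zero as $L\to\infty$.

**Theorem 1.5 (Selection rule).** *Let $\alpha\in\mathbb R\setminus2\mathbb Z$, assume (1.3), and let $\mathfrak a_v$ be an order field of type $(n,m)$. Suppose that $m\ne n\alpha$ or that $nm$ is odd. Let $\Psi$ be a normalized $N$-particle state such that, for some $3\le\mu\le L$,*
$$
N\le KL^2,\qquad\mathcal T[\Psi]\le KL^2,\qquad\mathcal E[\Psi]\le E_N+L^2/\mu.\tag{1.4}
$$
*Then, with $C$ depending only on $\alpha$ and $K$,*
$$
\Big\|L^{-2}\sum_{v\in\Lambda}\mathfrak a_v\Psi\Big\|^2\le C(\log\log\mu)^{-1/19}.\tag{1.5}
$$

For a ground state one can take $\mu=L$. The first two conditions in (1.4) are verified in §2.5 for the gases of Theorem 1.1. Solving the conditions $m=n\alpha$ and $nm\in2\mathbb Z$ gives the following.

**Corollary 1.6 (Charge of a condensate).** *Consider states satisfying (1.4) with $\mu\to\infty$. If $\alpha$ is irrational, no order field has long-range order. If $\alpha=p/q\notin2\mathbb Z$ in lowest terms, long-range order requires that $n$ be a multiple of $q$, and a multiple of $2q$ when $pq$ is odd.*

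**Remark 1.7 (Allowed orders).** For $\alpha=1-1/q$ the smallest allowed charge is $q$, which is the charge of the superconductors predicted in [La, CWWH]. For fermions it is $2$. We do not prove that the allowed orders occur.

**Remark 1.8 (Scope).** The rate in (1.5) is much slower than the algebraic decay found in [GM], and we do not expect it to be sharp. Unbounded nonlocal order parameters, such as that of Read [Re], are not order fields in the above sense. The singular realizations of [CO, CF] are not covered either, because the flows used below do not preserve their form domains.

### 1.4. Circulating currents

Fix a smooth nondecreasing function $p_0$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For an integer $\ell\ge4$ we set
$$
r=2\ell,\qquad R=\ell^2,\qquad\omega(x)=\frac{p_0(|x|/r)-p_0(|x|/R)}{|x|^2},\qquad f(x)=\omega(x)\,x^\perp .
$$
The field $f$ is supported in $r\le|x|\le2R$, and it equals the vortex field $\mathbf A$ for $2r\le|x|\le R$.

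Tile the plane with squares $Q$ of side $\ell$, starting from a corner of $\Lambda$, and let $x_Q$ be their centers. We call $Q$ *interior* if the closed disc $\mathcal B_Q=\{|x-x_Q|\le4R\}$ lies in $\Lambda$. We write $\operatorname{Av}=(\ell/L)^2\sum_Q$, where the sum runs over the squares containing a site of $\Lambda$. For $\ell\le L$ one has $\operatorname{Av}1\le4$. The *circulation* around $Q$ is
$$
J_Q=\sum_jf(x_j-x_Q)\cdot\Pi_j .
$$
Its self-adjoint realization is specified in §2.1.

**Proposition 1.9 (Bound on the circulation).** *Let $\alpha\notin2\mathbb Z$, assume (1.3), and let $\Psi\in\mathcal C_N$ be normalized and satisfy (1.4). Then, for $4\le\ell\le L$,*
$$
\operatorname{Av}\ \mathbb 1_{Q\text{ interior}}\,\langle\Psi,|J_Q|\Psi\rangle\le C\big(\log\ell+\ell^4/\mu\big).
$$

This is a variant of Bloch's theorem on persistent currents [Bo, BY]: a larger circulation could be reduced by inserting a vortex, with a gain in energy. It is essential that we bound $|J_Q|$, and not only the mean of $J_Q$.

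The idea behind Theorem 1.5 is then as follows. Acting with $\mathfrak a_v$ inside the annulus shifts $J_Q$ by an amount of order $(n\alpha-m)\log\ell$, while acting outside does not. Long-range order would make the two actions almost indistinguishable. The distribution of $J_Q$ would then be almost invariant under the shift, in contradiction with Proposition 1.9. This last step is modelled on the uncertainty principle argument of [PS], with the circulation in place of the density.

## 2. Proofs

Throughout, $C$ denotes constants depending only on $\alpha$ and $K$. We write $\langle O\rangle=\langle\Psi,O\Psi\rangle$, and $O(\cdot)$ refers to the operator norm when applied to operators. Order fields are bounded, so by density it suffices to prove Theorem 1.5 for $\Psi\in\mathcal C_N$, with the last two bounds in (1.4) relaxed by a factor $2$. This only affects the constants.

### 2.1. Preliminaries

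Let $e_k$ be the lowest Neumann energy of $k$ ideal anyons in a unit square. Lundholm and Seiringer [LS, Theorem 2.1] proved that $\liminf_ke_k/k^2>0$ for $0<\alpha\le1$. By periodicity and complex conjugation the same holds for all $\alpha\notin2\mathbb Z$. Hence $e_k\ge C^{-1}k^2-Ck$ for all $k$. We set
$$
\varrho_j=\sum_{k=1}^N\langle x_j-x_k\rangle^{-3}\ge1 .
$$

**Lemma 2.1 (Local density).** *Under (1.4), $\ \sum_{v\in\mathbb Z^2}\langle N_v^2\rangle+\sum_j\langle\varrho_j\rangle\le CL^2$.*

*Proof.* Fix a cell, the labels of the $k$ particles in it, and the positions of all the other particles. Inside the cell, the vector potential of the outer particles is a pure gauge, and $\mathbf S$ is gauge equivalent to a potential bounded by $C$. The kinetic energy of the inner particles is therefore at least $\frac12e_k-Ck$ times the squared norm. Summing over all choices gives $\sum_v\langle N_v^2\rangle\le C(\mathcal T[\Psi]+N)$. Finally,
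$$
\sum_j\varrho_j\le C\sum_{v,v'}\langle v-v'\rangle^{-3}N_vN_{v'}\le C\sum_vN_v^2 .\qquad\square
$$

Let $\phi_t$ be the flow of $f_Q=f(\cdot-x_Q)$. It rotates each circle centered at $x_Q$ by the angle $t\omega$, so it preserves areas. As in [GMS], we let it act on wave functions by parallel transport:
$$
(e^{itJ_Q}\Psi)(X)=\exp\Big(i\int_0^t\sum_jf_Q(\phi_\tau x_j)\cdot\mathcal A_j(\phi_\tau X)\,d\tau\Big)\,\Psi(\phi_tX).\tag{2.1}
$$
This is a strongly continuous unitary group on Fock space. Its generator is the operator $J_Q$ of §1.4. If $Q$ is interior, the group preserves $\mathcal C_N$.

Away from the coincidence set, the statistical part of $\mathcal A_j$ is locally the gradient in $x_j$ of $\alpha\sum_{k<l}\arg(x_k-x_l)$. Thus $\Pi_j$ and $\Pi_k$ commute there for $j\ne k$, and the two components of $\Pi_j$ have commutator $-iB(x_j)$. In particular, the groups (2.1) associated with disjoint discs commute.

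### 2.2. Bound on the circulation

Let $\mathcal G$ be a family of interior squares whose discs $\mathcal B_Q$ are pairwise disjoint. Define
$$
h(y)=\frac{\mathbb 1_{|y|\le4R}}{(\ell+|y|)^2}+\Big(\frac{\mathbb 1_{|y|\le4r}}{r^2}+\frac{\mathbb 1_{|y|\le4R}}{R^2}\Big)\log\ell,\qquad h_{\mathcal G}=\sum_{Q\in\mathcal G}h(\cdot-x_Q),
$$
and the error form
$$
\mathcal R[\Phi]=\sum_j\int h_{\mathcal G}(x_j)\big(|\Pi_j\Phi|^2+\varrho_j|\Phi|^2\big).
$$

**Lemma 2.2 (Insertion of vortices).** *For all $\Phi\in\mathcal C_N$ and all signs $\sigma_Q=\pm1$,*
$$
2\sum_{Q\in\mathcal G}\sigma_Q\langle\Phi,J_Q\Phi\rangle\le\mathcal E[\Phi]-E_N\|\Phi\|^2+C\,\mathcal R[\Phi].
$$

*Proof.* Consider first a single square, with $x_Q=0$, and identify $\mathbb R^2$ with $\mathbb C$. Let $z,z'$ be independent, rotation invariant random points with $\mathbb P(|z|<s)=p_0(s/r)$ and $\mathbb P(|z'|<s)=p_0(s/R)$. Their densities are bounded by $Cr^{-2}$ and $CR^{-2}$, respectively.

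We define a phase $\theta$ modulo $2\pi$ by
$$
\theta(y)=\begin{cases}\arg(y-z)-\arg(y-z'),&|y|\le3R,\\[2pt] \zeta(|y|/R)\,\big[\operatorname{Arg}(1-z/y)-\operatorname{Arg}(1-z'/y)\big],&|y|>2R,\end{cases}
$$
where $\zeta$ is a fixed smooth cut-off, equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. The two expressions agree on the overlap. By Newton's theorem, and because the bracket has zero mean,
$$
\mathbb E\,\nabla\theta=f,\qquad|\nabla\theta(y)|\le C\big(|y-z|^{-1}+|y-z'|^{-1}\big)\mathbb 1_{|y|\le4R}.\tag{2.2}
$$

Next we cut out the vortex cores. Let $\eta=R^{-6}$. Take a Lipschitz function $\kappa\ge0$ with $|\nabla\kappa|\le2/\eta$, which equals $\pi/2$ within distance $\eta$ of $\{z,z'\}$ and vanishes beyond distance $2\eta$. Put $\xi(X)=\min\{\pi/2,\sum_j\kappa(x_j)\}$. Where $\cos\xi\ne0$, every particle is at distance at least $\eta$ from $z$ and $z'$. Since $\log(R/\eta)=14\log\ell$, averaging over $z,z'$ gives
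$$
\mathbb E\big[|\nabla_j\xi|^2+\cos^2\!\xi\;|\nabla\theta(x_j)|^2\big]\le Ch(x_j).\tag{2.3}
$$
Let $\nu$ be the number of particles in $\mathcal B_Q$. The event $\xi\ne0$ has probability at most $C\eta^2\nu$, and $\mathbb E|\nabla\theta|^{3/2}\le C$. Hölder's inequality and (2.2) yield
$$
\big|\mathbb E[\cos^2\!\xi\;\nabla\theta(x_j)]-f(x_j)\big|\le CR^{-4}\nu^{1/3}\,\mathbb 1_{\mathcal B_Q}(x_j).\tag{2.4}
$$

Now perform this construction for each $Q\in\mathcal G$. For $\mathcal S\subset\mathcal G$ define
$$
\chi_{\mathcal S}=\prod_{Q\in\mathcal S}\cos\xi_Q\prod_{Q\notin\mathcal S}\sin\xi_Q,\qquad
\Phi_{\mathcal S}=\chi_{\mathcal S}\exp\Big(-i\sum_{Q\in\mathcal S}\sigma_Q\sum_j\theta_Q(x_j)\Big)\Phi .
$$
These functions are symmetric, Lipschitz and compactly supported away from the coincidence set, so they belong to the form domain. Moreover,
$$
\sum_{\mathcal S}\chi_{\mathcal S}^2=1,\qquad\sum_{\mathcal S\ni Q}\chi_{\mathcal S}^2=\cos^2\!\xi_Q,\qquad\sum_{\mathcal S}|\nabla_j\chi_{\mathcal S}|^2=\sum_Q|\nabla_j\xi_Q|^2,
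$$
and the fields $\nabla\theta_Q$ have disjoint supports. The variational principle and the IMS formula give
$$
E_N\|\Phi\|^2\le\sum_{\mathcal S}\mathcal E[\Phi_{\mathcal S}]=\mathcal E[\Phi]+\sum_{Q,j}\int\Big[\big(|\nabla_j\xi_Q|^2+\cos^2\!\xi_Q\,|\nabla\theta_Q(x_j)|^2\big)|\Phi|^2-2\sigma_Q\cos^2\!\xi_Q\;\nabla\theta_Q(x_j)\cdot\operatorname{Re}(\overline\Phi\,\Pi_j\Phi)\Big].
$$

We average over the random points. By (2.3), the first term in the bracket contributes at most $C\mathcal R[\Phi]$. By (2.4), the second contributes $-2\sum_Q\sigma_Q\langle\Phi,J_Q\Phi\rangle$ plus an error. For each $Q$, the integrand of the error is at most
$$
CR^{-4}\Big(\sum_{x_j\in\mathcal B_Q}|\Pi_j\Phi|^2+\nu^2|\Phi|^2\Big).
$$
The disc meets at most $CR^2$ cells, so $\nu^2\le CR^2\sum_{x_j\in\mathcal B_Q}\varrho_j$ by the Cauchy–Schwarz inequality. Since $R^{-2}\le h(\cdot-x_Q)$ on the disc, the error is also at most $C\mathcal R[\Phi]$. $\square$

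To replace $\sigma_QJ_Q$ by $|J_Q|$, we localize in the spectrum of $J_Q$. The cost of this is the energy needed to apply the flow. As in proofs of the Mermin–Wagner theorem [Pf], we cancel the first order terms by using both directions of the flow. For $\mathbf t\in[-1,1]^{\mathcal G}$ let $U_{\mathbf t}=\prod_Qe^{it_QJ_Q}$.

**Lemma 2.3 (Cost of the flow).** *For $\Psi\in\mathcal C_N$,*
$$
\tfrac12\big(\mathcal E[U_{\mathbf t}\Psi]+\mathcal E[U_{-\mathbf t}\Psi]\big)\le\mathcal E[\Psi]+C\mathcal R[\Psi],\qquad\mathcal R[U_{\mathbf t}\Psi]\le C\mathcal R[\Psi].
$$

*Proof.* Where $x_j$ lies outside all the annuli, $\Pi_j$ commutes with $U_{\mathbf t}$. In the annulus around $x_Q$, write $s=|x_j-x_Q|$ and $t=t_Q$, and let $\Pi_j^\parallel,\Pi_j^\perp$ be the radial and angular components of $\Pi_j$. The commutation relations of §2.1 give
$$
[\Pi_j^\perp,J_Q]=0,\qquad i[\Pi_j^\parallel,J_Q]=s\,\omega'(s)\,\Pi_j^\perp+s\,\omega(s)B(x_j).
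$$
Integrating, we see that $\Pi_j^\perp$ commutes with $U_{\mathbf t}$, and that
$$
U_{\mathbf t}^*\Pi_j^\parallel U_{\mathbf t}=\Pi_j^\parallel+t\,s\omega'\,\Pi_j^\perp+\beta_t(x_j),\qquad\beta_t=s\omega\int_0^tB\circ\phi_{-\tau}\,d\tau.\tag{2.5}
$$
By (1.3), $|\beta_t|\le K|f_Q|$ and $|\beta_t+\beta_{-t}|\le K|f_Q|^2$. Furthermore, $|s\omega'|$, $|f_Q|^2$ and $\omega|f_Q|$ are all bounded by $C\min\{1,h_{\mathcal G}\}$. When we square (2.5) and average over $\pm\mathbf t$, the cross term between $\Pi_j^\parallel\Psi$ and $ts\omega'\Pi_j^\perp\Psi$ cancels. The remaining increase of the kinetic energy is at most $C\mathcal R[\Psi]$.

For the potential energy, follow the flow generated by $\sum_Qt_Qf_Q$ for times in $[-1,1]$. Particle $j$ moves by less than $1$, and both its squared speed and its acceleration are at most $Ch_{\mathcal G}(x_j)$. By (1.3), the second time derivative of the total potential is at most $C\sum_jh_{\mathcal G}(x_j)\varrho_j$. Taylor's formula proves the first claim.

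The second claim follows from (2.5), because the flow preserves $h_{\mathcal G}$ and changes $\varrho_j$ by a bounded factor. $\square$

*Proof of Proposition 1.9.* Choose a real even function $\hat g\in C_c^\infty(-1,1)$ with $\int\hat g^2=1$, and let $g$ be its unitary inverse Fourier transform. Then $g$ is a real even Schwartz function with $\int g^2=1$. For $\mathbf y\in\mathbb R^{\mathcal G}$ set
$$
\Psi_{\mathbf y}=\prod_Qg(J_Q-y_Q)\,\Psi=(2\pi)^{-|\mathcal G|/2}\int e^{-i\mathbf t\cdot\mathbf y}\prod_Q\hat g(t_Q)\;U_{\mathbf t}\Psi\,d\mathbf t\ \in\ \mathcal C_N .
$$
We apply Lemma 2.2 to $\Psi_{\mathbf y}$ with $\sigma_Q=\operatorname{sgn}y_Q$, and integrate over $\mathbf y$.

By Plancherel's theorem, each of the forms $\mathcal F=\mathcal E,\ \mathcal R,\ \|\cdot\|^2$ satisfies
$$
\int\mathcal F[\Psi_{\mathbf y}]\,d\mathbf y=\int\prod_Q\hat g(t_Q)^2\;\mathcal F[U_{\mathbf t}\Psi]\,d\mathbf t .
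$$
The weight is even in $\mathbf t$, so Lemma 2.3 applies to the right side. For the left side of Lemma 2.2, the spectral theorem gives
$$
\int\operatorname{sgn}(y_Q)\langle\Psi_{\mathbf y},J_Q\Psi_{\mathbf y}\rangle\,d\mathbf y=\langle\Gamma(J_Q)\rangle,
$$
where
$$
\Gamma(\lambda)=\lambda\int\operatorname{sgn}(y)\,g(\lambda-y)^2dy\ \ge\ |\lambda|-2\int|y|\,g(y)^2dy .
$$
Therefore
$$
\sum_{Q\in\mathcal G}\langle|J_Q|\rangle\le C|\mathcal G|+CL^2/\mu+C\mathcal R[\Psi].
$$
The interior squares split into $(9\ell)^2$ such families $\mathcal G$, each with centers on a lattice of spacing $9R$. The sum of $h(y-x_Q)$ over all squares is at most $C\ell^{-2}\log\ell$. Summing over the families and using (1.4) and Lemma 2.1, we obtain
$$
\sum_{Q\text{ interior}}\langle|J_Q|\rangle\le CL^2\big(\ell^{-2}+\ell^2/\mu+\ell^{-2}\log\ell\big).\qquad\square
$$

### 2.3. Commutation relations

**Lemma 2.4 (Exchange of order fields).** *For all $v,v'\in\Lambda$,*
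$$
\|\mathfrak a_v\mathfrak a_{v'}^*-(-1)^{nm}\mathfrak a_{v'}^*\mathfrak a_v\|\le C\langle v-v'\rangle^{-1}.
$$

*Proof.* We may assume $d=|v-v'|>4K$. Then $\mathfrak b_v$ commutes with $\mathfrak b_{v'}^*$. On $D_{v'}$, the function $e^{im\arg(x-v)}$ equals $e^{im\arg(v'-v)}$ up to $C/d$. Since $\mathfrak b_{v'}$ only involves states with at most $K$ particles in $D_{v'}$, and similarly with $v$ and $v'$ exchanged,
$$
T_v\mathfrak b_{v'}^*=e^{inm\arg(v'-v)}\,\mathfrak b_{v'}^*T_v+O(1/d),\qquad
\mathfrak b_vT_{v'}^*=e^{-inm\arg(v-v')}\,T_{v'}^*\mathfrak b_v+O(1/d).
$$
Insert these relations into $\mathfrak a_v\mathfrak a_{v'}^*=T_v\mathfrak b_{v'}^*\,\mathfrak b_vT_{v'}^*$. The two arguments differ by $\pi$ modulo $2\pi$, which gives the claim. $\square$

We next introduce the multiplication operators
$$
Y_Q=\sum_j\omega(x_j-x_Q),\qquad Z_Q=\sum_je(x_j-x_Q),\qquad e(x)=\Big(\frac r{|x|^3}+\frac1{R|x|}\Big)\mathbb 1_{r\le|x|\le2R}.
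$$
Summing $\omega$ and $e$ over the grid and using $N\le KL^2$, we get
$$
\operatorname{Av}\langle Y_Q\rangle\le C\log\ell,\qquad\operatorname{Av}\langle Z_Q\rangle\le C.\tag{2.6}
$$
For $M\ge1$, let $P_Q$ be the projection onto the configurations with
$$
Z_Q\le M,\qquad M^{-1}\log\ell\le Y_Q\le M\log\ell .
$$
The net flux of the order field is $2\pi\gamma$, where $\gamma=n\alpha-m$.

**Lemma 2.5 (Shift of the circulation).** *Let $\ell\ge4K$ and $U=e^{itJ_Q}$. Suppose that either $v\in Q$, in which case we set $\iota=1$, or $|v-x_Q|\ge5R$, in which case we set $\iota=0$. Then $Y_Q$ and $Z_Q$ commute with $U$ and with $\mathfrak a_v$, and*
$$
\big\|\big(\mathfrak a_vU-e^{i\iota\gamma tY_Q}U\mathfrak a_v\big)P_Q\big\|\le CM|t| .
$$

*Proof.* Take $x_Q=0$ and drop the index $Q$. The operators $Y$ and $Z$ depend only on the radii of the particles in the annulus $r\le|x|\le2R$. This annulus is disjoint from $D_v$, which proves the first statement. Let
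$$
\delta_t(x,y)=\int_0^tf(\phi_\tau x)\cdot\mathbf A(\phi_\tau x-y)\,d\tau
$$
be the change of $\arg(x-y)$ as $x$ moves along the flow. The points $y\in D_v\cup\{v\}$ satisfy $|y|\le r/2$ if $\iota=1$, and $|y|\ge4R$ if $\iota=0$. For $x$ in the annulus, we have $|\mathbf A(x-y)-\mathbf A(x)|\le r/|x|^2$ in the first case and $|\mathbf A(x-y)|\le1/R$ in the second. Since $f\cdot\mathbf A=\omega$ and $|f|\le1/|x|$,
$$
|\delta_t(x,y)-\iota t\,\omega(x)|\le|t|\,e(x).\tag{2.7}
$$

The particles in $D_v$ do not move. Hence (2.1) gives
$$
U=\exp\Big(i\alpha\sum_{x_k\in D_v}\sum_{x_j\notin D_v}\delta_t(x_j,x_k)\Big)U',\qquad
UT_v=\exp\Big(im\sum_j\delta_t(x_j,v)\Big)T_vU,
$$
where $U'$ acts on $\mathfrak F(D_v^c)$ only, and so commutes with $\mathfrak b_v$. On configurations with $Z\le M$ and $N_{D_v}\le K$, (2.7) shows that the two exponentials equal $e^{i\iota\alpha tN_{D_v}Y}$ and $e^{i\iota mtY}$, respectively, up to $CM|t|$. As $\mathfrak b_v$ lowers $N_{D_v}$ by $n$, we obtain
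$$
\mathfrak b_vUP=e^{i\iota n\alpha tY}U\mathfrak b_vP+O(M|t|),\qquad T_vUP=e^{-i\iota mtY}UT_vP+O(M|t|).
$$
Combining the two relations proves the lemma. $\square$

### 2.4. The selection rule

We first show that $Y_Q$ is of order $\log\ell$ near most particles. Call a site $v\in\Lambda$ *occupied* in the configuration $X$ if some particle lies within distance $K$ of it. Let $Q(v)$ be the square containing $v$.

**Lemma 2.6 (Lower bound on $Y_Q$).** *Let $\ell\ge4K$ be a power of $2$ with $\ell^2\le L$ and $\log\ell\ge M$. In any configuration, at most $CL^2/M$ occupied sites $v$ satisfy $Y_{Q(v)}<M^{-1}\log\ell$.*

*Proof.* Let $\mathcal O$ be the set of occupied sites and $I=\log_2\ell-2$. For $i=1,\dots,I$, let $Q_i\supset Q$ be the dyadic square of side $2^i\ell$. Recall that $\omega(x)=|x|^{-2}$ for $2r\le|x|\le R$. Each particle occupies at most $C$ sites, and at most $C\ell^2$ sites are within distance $2r+K$ of $x_Q$. Therefore
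$$
Y_Q\ge C^{-1}\sum_{i=1}^I\frac{\#\{j:\ 2r\le|x_j-x_Q|\le2^{i+1}\ell\}}{(2^i\ell)^2}\ge C^{-1}\sum_{i=1}^I\frac{|\mathcal O\cap Q_i|}{|Q_i|}-C .
$$
Call $Q_i$ *sparse* if $|\mathcal O\cap Q_i|<\delta|Q_i|$. For each $i$, at most $4\delta L^2$ occupied sites lie in sparse squares. Hence at most $8\delta L^2$ occupied sites lie in a sparse square for more than half of the values of $i$. For every other occupied site, $Y_{Q(v)}\ge C^{-1}\delta\log\ell-C$. It remains to take $\delta=C_1/M$ with $C_1$ large enough. $\square$

*Proof of Theorem 1.5.* Set $\mathfrak a_v=0$ for $v\notin\Lambda$. For any square $Q$, including $\Lambda$, write $\mathfrak a_Q=|Q|^{-1}\sum_{v\in Q}\mathfrak a_v$, so that $\|\mathfrak a_Q\|\le1$.

If $nm$ is odd, Lemma 2.4 gives $\|\mathfrak a_\Lambda\mathfrak a_\Lambda^*+\mathfrak a_\Lambda^*\mathfrak a_\Lambda\|\le C/L$, which implies (1.5). We therefore assume that $nm$ is even and $\gamma\ne0$. There are finitely many types $(n,m)$, so $C^{-1}\le|\gamma|\le C$.

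*Step 1: choice of the scale.* Let $\ell_k=2^{3^k}$, and let $M$ be the largest integer with $\ell_{2M^{19}}\le\mu^{1/4}$. We may assume that $\mu$, and hence $M$, exceeds a large constant, since otherwise (1.5) is trivial. Then $M^{19}\ge C^{-1}\log\log\mu$, and it suffices to prove that $\|\mathfrak a_\Lambda\Psi\|^2\le C/M$.

Let $s_k=\operatorname{Av}\|\mathfrak a_Q\Psi\|^2$, computed with the squares of side $\ell_k$. The grids are nested. Denote by $Q'$ the square of side $\ell_{k+1}$ containing $Q$. By orthogonality of conditional expectations, $0\le s_k\le1$ and
$$
\operatorname{Av}\|(\mathfrak a_Q-\mathfrak a_{Q'})\Psi\|^2\le s_k-s_{k+1}.
$$
We can thus choose $k$ with $M^{19}\le k<2M^{19}$ such that
$$
\operatorname{Av}\|(\mathfrak a_Q-\mathfrak a_{Q'})\Psi\|^2\le M^{-19}.\tag{2.8}
$$
Put $\ell=\ell_k$. Then $Q'$ has side $\ell^3\le\mu^{1/4}\le L$, and $\log\ell\ge M^3$. By the Cauchy–Schwarz inequality, $\|\mathfrak a_\Lambda\Psi\|^2\le4s_k$.

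*Step 2: removal of exceptional squares and configurations.* Call $Q$ *good* if it is interior and
$$
\langle|J_Q|\rangle\le M\log\ell,\qquad\|(\mathfrak a_Q-\mathfrak a_{Q'})\Psi\|\le M^{-9}.\tag{2.9}
$$
The squares which are not interior have total weight at most $CR/L\le C/\ell$. By Proposition 1.9, (2.8) and Markov's inequality, the squares which are not good contribute at most $C/M$ to $s_k$.

Since $P_Q$ commutes with $\mathfrak a_Q$,
$$
\|\mathfrak a_Q\Psi\|^2=\|\mathfrak a_QP_Q\Psi\|^2+\|\mathfrak a_Q(1-P_Q)\Psi\|^2 .
$$
We split the last term according to which condition in the definition of $P_Q$ fails. By (2.6), the configurations with $Z_Q>M$ or $Y_Q>M\log\ell$ contribute at most $C/M$ on average. Let $\chi_Q$ be the indicator of $Y_Q<M^{-1}\log\ell$. Since $n\ge1$, we have $\mathfrak a_v^*\mathfrak a_v\le\mathbb 1_{v\text{ occupied}}$. Lemma 2.6 then gives
$$
\operatorname{Av}\|\mathfrak a_Q\chi_Q\Psi\|^2\le L^{-2}\sum_{v\in\Lambda}\big\langle\mathbb 1_{v\text{ occupied}}\,\chi_{Q(v)}\big\rangle\le C/M .
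$$
It remains to prove that $\|\mathfrak a_QP_Q\Psi\|^2\le C/M$ for every good square.

*Step 3: a good square.* Fix a good $Q$ and drop the index on $J,Y,P$. Set
$$
F=\mathfrak a_Q,\qquad G=|Q'|^{-1}\sum_{v\in Q',\ |v-x_Q|\ge5R}\mathfrak a_v,\qquad\Psi'=P\Psi,\qquad\Phi=F\Psi',
$$
and
$$
t=M^{-7}/\log\ell,\qquad U=e^{itJ}.
$$
The operators $F$ and $G$ have norm at most $1$ and commute with $P$. Since $\|G-\mathfrak a_{Q'}\|\le CR^2/\ell^6=C\ell^{-2}$, (2.9) gives
$$
\|(F-G)\Psi'\|\le CM^{-9}.\tag{2.10}
$$
Since $Mt\le M^{-9}$, Lemma 2.5 gives
$$
FU\Psi'=e^{i\gamma tY}U\Phi+O(M^{-9}),\qquad GU\Psi'=UG\Psi'+O(M^{-9})=U\Phi+O(M^{-9}).\tag{2.11}
$$

The operators $F$ and $G$ are sums of the $\mathfrak a_v$ with nonnegative weights, each at most $\ell^{-2}$ and with total at most $1$. By Lemma 2.4, the commutators of $F$ and $G$ with $F^*$ and $G^*$ are $O(1/\ell)$. With $\Delta=F-G$ it follows that
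$$
F^*F-G^*G=F^*\Delta+G\Delta^*+O(1/\ell),\qquad\|\Delta^*\Psi'\|^2\le\|\Delta\Psi'\|^2+C/\ell .
$$
Hence $\|(F^*F-G^*G)\Psi'\|\le CM^{-9}$ by (2.10). Take the inner product of this vector with $U\Psi'$ and use (2.10) and (2.11). We obtain
$$
\big|\big\langle\Phi,(e^{i\gamma tY}-1)U\Phi\big\rangle\big|\le CM^{-9}.\tag{2.12}
$$

We now use the bound on the circulation to remove $U$ from (2.12). From $|e^{i\lambda}-1|^2\le2|\lambda|$ and (2.9),
$$
\|(U-1)\Psi'\|^2\le\|(U-1)\Psi\|^2\le2t\langle|J|\rangle\le2M^{-6}.
$$
By (2.10) and (2.11), $(U-1)\Phi=G(U-1)\Psi'+O(M^{-9})$. Thus $\|(U-1)\Phi\|\le CM^{-3}$.

Both $\Phi$ and $U\Phi$ lie in the range of $P$. On this range, $M^{-8}\le tY\le M^{-6}$, and $|\gamma|M^{-6}\le1$ because $M$ is large. Consequently,
$$
\tfrac12|\gamma|M^{-8}\|\Phi\|^2\le\big|\operatorname{Im}\big\langle\Phi,(e^{i\gamma tY}-1)\Phi\big\rangle\big|\le CM^{-9}+|\gamma|M^{-6}\,\|(U-1)\Phi\|\le CM^{-9}.
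$$
This gives $\|\Phi\|^2\le C/M$ and completes the proof. $\square$

### 2.5. Absence of condensation

*Proof of Theorem 1.1.* i) Divide $\Lambda$ into at least $N$ squares of side comparable to $1$, and place one particle in each of $N$ of them. On a product of disjoint squares the statistical potential is a pure gauge, and $\mathbf S$ is gauge equivalent to a bounded potential. After symmetrization, this trial state shows that $E_N\le CN$. (Here $C$ may also depend on $\rho$.)

The lower bounds on $V$ and $W$ then give $\mathcal T[\Psi_N]\le CN$. After enlarging $K$, (1.4) therefore holds with some $\mu\to\infty$. By density we may assume that $\Psi=\Psi_N\in\mathcal C_N$.

Let $u$ be normalized and supported in $\Lambda$, let $u_v=u\mathbb 1_{C_v}$, and fix an integer $M$. We use Lemma 2.1 together with the inequality $a(w)^*a(w)\le\|w\|^2N_D$, valid for $w$ supported in $D$.

The set $\Lambda'=\{v:\|u_v\|^2>M/L^2\}$ has at most $L^2/M$ elements. Hence
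$$
\Big\|\sum_{v\in\Lambda'}a(u_v)\Psi\Big\|^2\le\sum_{v\in\Lambda'}\langle N_v\rangle\le|\Lambda'|^{1/2}\Big(\sum_v\langle N_v^2\rangle\Big)^{1/2}\le CL^2M^{-1/2}.
$$
Similarly,
$$
\sum_v\|a(u_v)\mathbb 1_{N_v>M}\Psi\|\le\Big(\sum_v\|u_v\|^2\Big)^{1/2}\Big(M^{-1}\sum_v\langle N_v^2\rangle\Big)^{1/2}\le CLM^{-1/2}.
$$
Define $\mathfrak a_v=(L/M)\,a(u_v)\mathbb 1_{N_v\le M}$ for $v\in\Lambda\setminus\Lambda'$, and $\mathfrak a_v=0$ for $v\in\Lambda'$. This is an order field of type $(1,0)$, with $K$ replaced by $\max\{K,M\}$. Since $\alpha\ne0$, Theorem 1.5 applies and yields
$$
L^{-1}\|a(u)\Psi\|\le CM^{-1/4}+C_M(\log\log\mu)^{-1/38},\tag{2.13}
$$
uniformly in $u$. Letting first $N\to\infty$ and then $M\to\infty$ proves the claim.

ii) A dilation by $N^{1/4}$ leaves $\|\gamma_\Psi\|$ unchanged. It transforms the Hamiltonian into $N^{1/2}$ times the one with $V=|x|^2/N$, for which the excess energy is $o(N)$. The trial state used above gives $E_N\le CN$ for the rescaled problem. Therefore $\mathcal T[\Psi_N]\le CN$ and $\sum_j\langle|x_j|^2\rangle\le CN^2$.

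Fix $\lambda\ge1$, and let $\Lambda$ be the square centered at the origin with side $L=2\lceil\lambda\sqrt N\rceil$. For large $N$, (1.3) and (1.4) hold with a fixed $K$ and with $\mu\to\infty$. Then (2.13) gives $\|a(u\mathbb 1_\Lambda)\Psi_N\|^2=o(N)$, uniformly in normalized $u$. On the other hand,
$$
\|a(u\mathbb 1_{\Lambda^c})\Psi_N\|^2\le\langle N_{\Lambda^c}\rangle\le CN/\lambda^2 .
$$
We conclude by letting $N\to\infty$ and then $\lambda\to\infty$. $\square$
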